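\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\bP}{\mathbb P}
\newcommand{\fn}{\mathfrak n}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Frac}{\operatorname{Frac}}

\begin{document}

\title[Ulrich sheaves and small Cohen--Macaulay modules with continuous coefficients]{Existence of Ulrich sheaves and small Cohen--Macaulay modules with continuous coefficients in arbitrary characteristic}
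\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Ulrich sheaves; Small Cohen--Macaulay modules; Eisenbud--Schreyer existence problem; Frobenius morphism; Normalized length; Rank functions}
\subjclass[2020]{14J60, 13C14, 13A35, 16E50}

\begin{abstract}
The Eisenbud--Schreyer existence problem for Ulrich sheaves and Hochster's conjecture on small Cohen--Macaulay modules both ask for solutions of matrix equations. Both have recently been answered in the negative. In characteristic zero and in mixed characteristic, even lim Cohen--Macaulay sequences can fail to exist. We prove that both systems of equations are always solvable when the matrix algebra is replaced by a rank ultraproduct of matrix algebras. With such coefficients, every projective variety admits an Ulrich sheaf, and every complete local domain admits a small Cohen--Macaulay module. There is no restriction on the singularities or on the characteristic. In mixed characteristic, the proof produces ordinary modules of finite length that are nearly free over any given truncation of a Noether normalization.
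\end{abstract}

\maketitle

\section{Introduction}

Eisenbud and Schreyer \cite[p.~543]{ES} asked whether every projective variety $X\subseteq\bP^N$ is the support of an Ulrich sheaf. The question can be stated in terms of matrices. Let $k$ be algebraically closed, let $S$ be the homogeneous coordinate ring of $X$, and let $k[x_0,\ldots,x_n]\subseteq S$ be a linear Noether normalization. An Ulrich sheaf exists if and only if there is a homomorphism of graded $k[x_0,\ldots,x_n]$-algebras
\begin{equation}\label{eqU}
S\longrightarrow M_r(k)[x_0,\ldots,x_n]
\end{equation}
for some $r\geq1$; see \cite[Proposition 2.1]{ES}.

Hochster's conjecture \cite{Ho} on small Cohen--Macaulay modules has the same form. A complete local domain $R$ is finite over a subring $P=V[[x_1,\ldots,x_s]]$, where $V$ is a field or a complete discrete valuation ring with uniformizer $p$. It has a small Cohen--Macaulay module if and only if, for some $r\geq1$, there is a homomorphism of $P$-algebras
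\begin{equation}\label{eqH}
R\longrightarrow M_r(V)[[x_1,\ldots,x_s]].
\end{equation}

Neither homomorphism exists in general. Anghel \cite{An} found smooth complex surfaces without Ulrich bundles, and Lopez \cite{Lo} gave examples in higher dimension. A complete domain without a small Cohen--Macaulay module was constructed in \cite{OAI}; see \cite{AnS} for the history. Anghel and Chindea \cite{AC} then showed that the lim Cohen--Macaulay sequences of \cite{BHM}, which were introduced as an asymptotic substitute, need not exist in characteristic zero or in mixed characteristic.

The positive results come from the Frobenius morphism. In characteristic $p$, Pine \cite{Pi} constructed Ulrich bundles on all smooth polarized surfaces and weakly Ulrich bundles on all smooth polarized varieties. Lim Ulrich sequences exist in that characteristic by work of Ma \cite{Ma} and of Iyengar, Ma and Walker \cite{IMW}.

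In this article, we give a form of the two existence statements that holds without exception. We replace the matrix algebra in \eqref{eqU} and \eqref{eqH} by a \emph{continuous algebra}. This is a product of matrix algebras modulo the sequences whose normalized rank tends to zero; see Definition \ref{defcont}. Such an algebra $\cA$ carries a rank function with values in $[0,1]$, and a one-sided inverse of a square matrix over $\cA$ is two-sided. This finiteness separates the problem from that of big Cohen--Macaulay modules, which corresponds to allowing infinite matrices.

\begin{theorem}\label{thm1}
Let $X\subseteq\bP^N$ be a projective variety of dimension $n\geq1$ over an algebraically closed field $k$ of arbitrary characteristic. Let $k[x_0,\ldots,x_n]\subseteq S$ be a linear Noether normalization, and let $\pi:X\to\bP^n$ be the corresponding projection. There are a continuous $k$-algebra $\cA$ and an injective homomorphism of graded $k[x_0,\ldots,x_n]$-algebras
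\[
S\longrightarrow\cA[x_0,\ldots,x_n].
\]
Thus $X$ carries a quasi-coherent sheaf $E$, with a right action of $\cA$, such that $\pi_*E\cong\cO_{\bP^n}\otimes_k\cA$.
\end{theorem}

We call $E$ an \emph{Ulrich sheaf with coefficients in $\cA$}. It satisfies $H^\bullet(X,E(-t))=0$ for $1\leq t\leq n$. The theorem applies to the varieties of \cite{An,Lo}, and also to varieties that are not Cohen--Macaulay.

In the local problem, one algebra serves for all finite extensions of $P$ at once. Write $P^+$ for the integral closure of $P$ in an algebraic closure of its fraction field.

\begin{theorem}\label{thm2}
Let $V$ be a field or a complete discrete valuation ring with uniformizer $p$, and let $P=V[[x_1,\ldots,x_s]]$. There are a continuous $V$-algebra $\cA$ and an injective homomorphism of $P$-algebras
\[
P^+\longrightarrow\cA[[x_1,\ldots,x_s]].
\]
In particular, every complete Noetherian local domain has a small Cohen--Macaulay module with continuous coefficients.
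\end{theorem}

Theorem \ref{thm2} is deduced from the following statement about ordinary modules. In equal characteristic $p$ it is a standard consequence of Hilbert--Kunz theory. In mixed characteristic it holds even for the rings of \cite{AC}, which have no lim Cohen--Macaulay sequence.

\begin{theorem}\label{thm3}
Let $(P,\fn)$ be as in Theorem \ref{thm2}, with algebraically closed residue field of characteristic $p>0$. Let $P\subseteq R$ be a finite ring extension. For every integer $m\geq1$ and every $\varepsilon>0$, there is a nonzero finitely generated $R/\fn^mR$-module $N$ such that
\[
\ell_P(N)\ \geq\ (1-\varepsilon)\,\ell_P(P/\fn^m)\,\ell_P(N/\fn N).
\]
\end{theorem}

The inequality with $\varepsilon=0$ would say that $N$ is free over $P/\fn^m$.

We outline the argument. A nearly free module gives matrices that satisfy the required equations to order $m$, up to an error of small rank. The error vanishes in a continuous algebra. The modules used for different values of $m$ need not be related, and they need not be defined over the same field. The first freedom allows us to treat mixed characteristic, and the second allows us to treat characteristic zero.

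The ingredients come from several sources. The sheaves used for Theorem \ref{thm1} are those of \cite[\S7]{IMW} and \cite[\S3]{Pi}. Rank ultraproducts of matrix algebras appear, for example, in the work of Elek and Szab\'o \cite{ElSz}. The use of Artin approximation to reach characteristic $p$ follows Hochster \cite{Ho}. The deep input in mixed characteristic is the computation of normalized lengths by Cai, Lee, Ma, Schwede and Tucker \cite{CLMST}, which rests on the perfectoidization of Bhatt and Scholze \cite{BS}.

The projection formula gives the following consequence of Theorem \ref{thm1} for cohomology tables.

\begin{cor}\label{intcor}
In the notation of Theorem \ref{thm1}, for every coherent sheaf $G$ on $\bP^n$ and all integers $i,t$, the right $\cA$-module $H^i(X,E\otimes\pi^*G(t))$ is free of rank $h^i(\bP^n,G(t))$. Hence every cohomology table on $\bP^n$ occurs on $X$ with coefficients in $\cA$.
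\end{cor}

\begin{remark}
These results fall short of the classical problems in two respects. They give no new Ulrich bundle in the usual sense; in particular, they do not decide its existence on complex Fano or Calabi--Yau varieties. Also, we have not been able to decide whether $\cA$ can be replaced by a matrix algebra over a division ring.
\end{remark}

\section{Continuous algebras and approximate solutions}

Throughout, $V$ is a field or a complete discrete valuation ring with uniformizer $p$. Put $\varpi=0$ in the first case and $\varpi=p$ in the second. We write $x$ for a finite list of central variables, $P=V[[x]]$, and $\fn$ for the maximal ideal of $P$.

\subsection{Continuous algebras}

For $a\in M_r(V)$ and $m\geq1$, let $\rk_m(a)$ be the minimal number of generators of the image of $a$ on $(V/\varpi^m)^r$. Over a field this is the usual rank. A submodule of a $V$-module with $t$ generators has at most $t$ generators, so
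\[
\rk_m(a+b)\leq\rk_m(a)+\rk_m(b),\qquad \rk_m(ab)\leq\min\{\rk_m(a),\rk_m(b)\}.
\]

\begin{definition}\label{defcont}
Let $\cU$ be an ultrafilter on a set $J$, and let $r_j\geq1$ for $j\in J$. If $V$ is a field, let the $V_j$ be fields. Otherwise, let all $V_j$ be the ring of Witt vectors of a fixed perfect field of characteristic $p$. Set
\[
\cA=\Bigl(\prod_{j\in J}M_{r_j}(V_j)\Bigr)\Big/I,\qquad
I=\Bigl\{(a_j):\lim_{\cU}\frac{\rk_m(a_j)}{r_j}=0\text{ for every }m\geq1\Bigr\}.
\]
A \emph{continuous $V$-algebra} is a ring $\cA$ of this form, together with a homomorphism from $V$ to its centre.
\end{definition}

The inequalities above show that $I$ is a two-sided ideal, and clearly $1\notin I$. The fields $V_j$ may have positive characteristic even when $V$ has characteristic zero.

\begin{lemma}\label{lemcont}
Let $\cA$ be a continuous $V$-algebra.
\begin{enumerate}
\item The ring $\cA/\varpi\cA$ is nonzero and von Neumann regular. The function $\rk(a)=\lim_\cU\rk_1(a_j)/r_j$ is well defined on it and vanishes only at $0$.
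\item If $\varpi=p$, then $\cA$ is $p$-torsion-free and $p$-adically complete.
\item If $a,b$ are square matrices over $\cA$ with $ab=1$, then $ba=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Smith normal form, $a_j=a_j'+\varpi b_j$, where the rank of $a'_j$ over $V_j$ is $\rk_1(a_j)$. Thus $\rk(a)=0$ if and only if $a\in\varpi\cA$. The ring $\cA/\varpi\cA$ is a quotient of a product of matrix algebras over fields, so it is regular. This proves (1).

Suppose that $\varpi=p$. The identity $\rk_{m+1}(pa_j)=\rk_m(a_j)$ shows that $\cA$ has no $p$-torsion. If $a\in p^m\cA$, then $\lim_\cU\rk_m(a_j)/r_j=0$. Hence $\cA$ is a $p$-adically separated quotient of a $p$-adically complete ring, which gives (2).

For (3), the endomorphisms $1-a_jb_j$ and $1-b_ja_j$ of a free $V_j/\varpi^m$-module have isomorphic kernels. Their images therefore have the same length, and $\rk_m(1-b_ja_j)\leq m\rk_m(1-a_jb_j)$.
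\end{proof}

It follows that the standard generators of $\fn$ form a central regular sequence on $\cA[[x]]$, with nonzero quotient $\cA/\varpi\cA$. If $R$ is finite over $P$, a $P$-algebra homomorphism $R\to\cA[[x]]$ thus makes $\cA[[x]]$ a Cohen--Macaulay $R$-module. This module has a commuting right action of $\cA[[x]]$, for which it is free of rank one. We call it a \emph{small Cohen--Macaulay module with coefficients in $\cA$}.

\subsection{Passage to the limit}

Let $\cG$ be a set of polynomials in noncommuting variables $z_i$, with central coefficients in $P$. There may be infinitely many variables and infinitely many polynomials.

A \emph{specialization} of $V$ is a homomorphism $\theta:B\to V'$ of the following kind.
\begin{itemize}
\item Suppose that the residue field $k$ of $V$ has characteristic $p$. Then $B=V$, and $\theta$ is a fixed inclusion into $V'=\overline k$ or $V'=W(\overline k)$, according as $\varpi=0$ or $\varpi=p$.
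\item Suppose that $V$ is a field of characteristic zero. Then $B\subseteq V$ is a finitely generated subring, and $V'$ is an algebraically closed field of positive characteristic.
\end{itemize}
Given a specialization, write $(P',\fn')$ for the local ring $V'[[x]]$.

\begin{definition}\label{defsol}
Let $\cG_0\subseteq\cG$ be finite, and let $m\geq1$. An \emph{$m$-solution} of $\cG_0$ consists of a specialization $\theta:B\to V'$, an integer $r\geq1$, and matrices $Z_i\in M_r(P')$ such that, for every $g\in\cG_0$:
\begin{enumerate}
\item $B$ contains the coefficients of all terms of $g$ of $x$-degree less than $m$, so that $\theta(g)$ is defined over $Q=P'/\fn'^m$;
\item the image of $\theta(g)(Z)$ on $Q^r$ has length at most $r/m$.
\end{enumerate}
It is \emph{linear} if the entries of the $Z_i$ are linear forms in $x$.
\end{definition}

An $m'$-solution with $m'\geq m$ is also an $m$-solution.

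\begin{proposition}\label{proplimit}
Suppose that, for all finite subsets $\cG_0\subseteq\cG$ and $T\subseteq V$ and every $m\geq1$, there is an $m$-solution of $\cG_0$ with $T\subseteq B$. Then there are a continuous $V$-algebra $\cA$ and elements $Z_i\in\cA[[x]]$ such that $g(Z)=0$ for all $g\in\cG$. If the $m$-solutions are linear, then the $Z_i$ are linear forms in $x$.
\end{proposition}

\begin{proof}
Let $J$ be the directed set of triples $j=(\cG_j,T_j,m_j)$ as in the statement. Choose an ultrafilter $\cU$ containing every set $\{j':j'\geq j\}$. For each $j$, choose an $m_j$-solution of $\cG_j$, given by $\theta_j:B_j\to V_j$ and matrices $Z_{i,j}$ of size $r_j$, with $T_j\subseteq B_j$. Put $Z_{i,j}=0$ if $z_i$ does not occur in $\cG_j$.

Let $\cA$ be the algebra of Definition \ref{defcont}. Send $c\in V$ to the class of $(\theta_j(c))_j$, where $\theta_j(c)$ is taken to be $0$ if $c\notin B_j$. Any finite subset of $V$ lies in $B_j$ for $\cU$-almost all $j$. Hence this is a homomorphism to the centre of $\cA$. Define $Z_i\in\cA[[x]]$ from the family $(Z_{i,j})_j$, one coefficient at a time.

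Fix $g\in\cG$, a monomial $x^\alpha$, and an integer $m\geq1$. For almost all $j$, we have $g\in\cG_j$ and $m_j\geq|\alpha|+m$. For these $j$, let $c_j$ be the coefficient of $x^\alpha$ in $\theta_j(g)(Z_{\bullet,j})$. The family $(c_j)$ represents the coefficient of $x^\alpha$ in $g(Z)$. With $Q_j=V_j[[x]]/(\varpi,x)^{m_j}$, the reduction of $c_j$ modulo $\varpi^m$ is the composite
\[
V_j^{r_j}\longrightarrow Q_j^{r_j}\xrightarrow{\ \theta_j(g)(Z_{\bullet,j})\ }Q_j^{r_j}\longrightarrow(V_j/\varpi^m)^{r_j},
\]
where the last map extracts the coefficient of $x^\alpha$. Therefore $\rk_m(c_j)\leq r_j/m_j$. Since $m_j\to\infty$ along $\cU$, we obtain $(c_j)\in I$. Thus $g(Z)=0$.
\end{proof}

\subsection{Matrices from nearly free modules}

\begin{lemma}\label{lemmat}
Let $Q$ be an Artinian local ring, and let $\cG_0$ be a finite set of noncommutative polynomials over $Q$. There is a constant $C$, depending only on $Q$ and $\cG_0$, with the following property.

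Let $M$ be a $Q$-module with endomorphisms $z_i$ satisfying $\cG_0$. Let $u:Q^r\to M$ be a homomorphism whose kernel and cokernel have length at most $\delta$. Then there are matrices $Z_i\in M_r(Q)$ such that the image of $g(Z)$ has length at most $C\delta$ for every $g\in\cG_0$.

Suppose further that $Q=\kappa[x]/(x)^m$ for a field $\kappa$, that $M$ and $u$ are graded with $Q^r$ generated in degree zero, and that each $z_i$ has degree one. Then the entries of the $Z_i$ may be taken to be linear forms.
\end{lemma}

\begin{proof}
Fix $i$, and consider the composite $Q^r\xrightarrow{z_iu}M\to\coker u$. Its image has length at most $\delta$, so it is generated by the images of $t\leq\delta$ standard basis vectors. Subtract suitable combinations of these from the remaining basis vectors. This gives a basis $e_1,\ldots,e_r$ such that $z_iu(e_\nu)\in u(Q^r)$ for $\nu>t$.

For $\nu>t$, let $Z_ie_\nu$ be a preimage of $z_iu(e_\nu)$ under $u$. For $\nu\leq t$, put $Z_ie_\nu=0$. Then the image of $uZ_i-z_iu$ has length at most $\delta\,\ell(Q)$. In the graded case, the change of basis can be made with constant coefficients, and the preimages can be chosen in degree one.

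For a word $w$ of length $h$, the difference $u\,w(Z)-w(z)\,u$ is a telescoping sum of $h$ maps, each of which has some $uZ_i-z_iu$ as a factor. Let $h_g$ be the sum of the lengths of the words occurring in $g$. Since $g(z)=0$, the image of $u\,g(Z)$ has length at most $h_g\,\ell(Q)\,\delta$. Adding the length of $\ker u$, we see that $C=1+\ell(Q)\max_gh_g$ works.
\end{proof}

\section{Existence of Ulrich sheaves on projective varieties}

\subsection{Frobenius direct images}

In this subsection, $\kappa$ is an algebraically closed field of characteristic $p>0$ and $x=(x_0,\ldots,x_n)$ with $n\geq1$. Let $S$ be a standard graded $\kappa$-algebra that is a finite extension of $\kappa[x]$. We do not assume that $S$ is reduced. Put $X=\operatorname{Proj}S$, and let $\pi:X\to\bP^n$ be the projection. The sheaf $\pi_*\cO_X$ has some rank $\delta\geq1$.

Let $\rho:(\bP^1)^n\to\bP^n$ be the quotient by the symmetric group. It is finite and flat of degree $n!$, and $\rho^*\cO(1)=\cO(1,\ldots,1)$. For $q=p^e$, set
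\[
W_q=\rho_*\cO(q-1,2q-1,\ldots,nq-1).
\]
Let $F$ be the absolute Frobenius morphism of $\bP^n$. To a coherent sheaf $G$ on $\bP^n$ we attach the graded $\kappa[x]$-module
\[
\Gamma_q(G)=\bigoplus_{t\geq0}H^0\bigl(\bP^n,F^e_*(G\otimes W_q)(t)\bigr)=\bigoplus_{t\geq0}H^0\bigl(\bP^n,G\otimes W_q(tq)\bigr).
\]
In the second description, a form acts through its $q$-th power. In the same way, $\Gamma_q(\pi_*\cO_X)$ is a graded $S$-module. Denote the multiplication map by
\[
u_q(G):\kappa[x]\otimes_\kappa\Gamma_q(G)_0\longrightarrow\Gamma_q(G).
\]
The next proposition is a form of the lim Ulrich property of \cite[\S7]{IMW}. We include the short proof.

\begin{proposition}\label{propfrob}
We have $\dim\Gamma_q(\pi_*\cO_X)_0=\delta\,n!\,q^n+O(q^{n-1})$. In each fixed degree, the kernel and the cokernel of $u_q(\pi_*\cO_X)$ have dimension $O(q^{n-1})$.
\end{proposition}

\begin{proof}
Call a sequence of graded maps, indexed by $q$, an \emph{asymptotic isomorphism} if its kernels and cokernels have dimension $O(q^{n-1})$ in each fixed degree. If two of $f$, $g$ and $gf$ are asymptotic isomorphisms, then so is the third.

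By the K\"unneth formula, $H^\bullet(W_q(-tq))=0$ for $1\leq t\leq n$. Thus $F^e_*W_q$ is an Ulrich bundle on $(\bP^n,\cO(1))$, and so it is trivial of rank $n!\,q^n$ \cite[Proposition 2.1]{ES}. Hence $u_q(\cO)$ is an isomorphism.

Let $T$ be a torsion sheaf on $\bP^n$. The projection formula gives
\[
\Gamma_q(T)_t=H^0\bigl((\bP^1)^n,(\rho^*T)(-1,\ldots,-1)\otimes\cO(t+1,\ldots,t+n)^{\otimes q}\bigr).
\]
This space has dimension $O(q^{n-1})$, because the support of $\rho^*T$ has dimension less than $n$. Consequently, an injection $G'\to G$ with torsion cokernel induces an asymptotic isomorphism $\Gamma_q(G')\to\Gamma_q(G)$. It follows that $u_q(G')$ is an asymptotic isomorphism if and only if $u_q(G)$ is.

For $a\gg0$, there are injections with torsion cokernel from $\cO(-a)^{\oplus\delta}$ to both $\cO^{\oplus\delta}$ and $\pi_*\cO_X$. Both assertions follow.
\end{proof}

\subsection{Arbitrary characteristic}

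\begin{proof}[Proof of Theorem \ref{thm1}]
Write $S$ as a quotient of $k[x,z_1,\ldots,z_c]$, with each $z_i$ of degree one. Let $\cG$ be the finite set consisting of:
\begin{itemize}
\item the commutators $z_iz_j-z_jz_i$;
\item homogeneous generators of the ideal of $X$;
\item a homogeneous monic equation over $k[x]$ for each $z_i$.
\end{itemize}
Fix $m\geq2$ and a finite subset $T\subseteq k$. We construct a linear $m$-solution of $\cG$.

If $k$ has positive characteristic, put $\kappa=k$ and $S'=S$. If $k$ has characteristic zero, let $B\subseteq k$ be the subring generated by $T$ and the coefficients of $\cG$. Choose a homomorphism $\theta:B\to\kappa$ to the algebraic closure of a finite field, and set
\[
S_B=B[x,z]/(\cG),\qquad S'=S_B\otimes_B\kappa.
\]
The map $B[x]\to S_B$ is finite. It is injective, because its composite with $S_B\to S$ is injective. Hence it is surjective on spectra, and so is its base change $\kappa[x]\to S'$. Thus $S'$ is a finite extension of $\kappa[x]$ in this case as well.

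Apply Proposition \ref{propfrob} to $S'$. Let $M$ be the quotient of the resulting graded $S'$-module by its part of degree at least $m$. Put $r=\dim M_0$ and $Q=\kappa[x]/(x)^m$. The multiplication map $Q^r\to M$ has kernel and cokernel of length $O(q^{n-1})$, whereas $r$ grows like $q^n$. For $q\gg0$, Lemma \ref{lemmat} therefore gives a linear $m$-solution.

Proposition \ref{proplimit} now yields a graded $k[x]$-algebra homomorphism $S\to\cA[x]$. It is injective on $k[x]$, because $\cA\neq0$. Every nonzero ideal of the domain $S$ meets $k[x]$ nontrivially, so the homomorphism is injective.

Let $E$ be the sheaf associated to the graded left $S$-module $\cA[x]$. Right multiplication gives the action of $\cA$, and $\pi_*E=\cO_{\bP^n}\otimes_k\cA$.
\end{proof}

\section{Existence of small Cohen--Macaulay modules}

\subsection{Nearly free modules in equal characteristic}

We begin the proof of Theorem \ref{thm3}. A module over a quotient of $R$ is an $R$-module. We may therefore replace $R$ by its quotient by a prime lying over $(0)$, and assume that $R$ is a complete local domain. Put $d=\dim P$ and $\delta=[\Frac R:\Frac P]$. The case $d=0$ is trivial.

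\begin{proof}[Proof of Theorem \ref{thm3} when $V$ is a field]
There are injections $P^{\oplus\delta}\to R$ and $R\to P^{\oplus\delta}$ with torsion cokernels. Since $F^e_*P$ is free of rank $q^d$, for every $\fn$-primary ideal $J$ we obtain
\[
\ell_P(F^e_*R/JF^e_*R)=\ell_P(R/J^{[q]}R)=\delta\,q^d\,\ell_P(P/J)+O(q^{d-1}).
\]
Use this for $J=\fn^m$ and for $J=\fn$. The module $N=F^e_*R/\fn^mF^e_*R$ then has the required property for $e\gg0$.
\end{proof}

\subsection{Nearly free modules in mixed characteristic}

Now let $V=W(k)$, with $k$ algebraically closed. Set
\[
P_e=P\bigl[p^{1/p^e},x_1^{1/p^e},\ldots,x_s^{1/p^e}\bigr],
\]
and let $P_\infty$ be the $p$-adic completion of $\bigcup_eP_e$. The ring $P_e$ is free of rank $p^{ed}$ over $P$, and its residue field is $k$.

We use Faltings' normalized length $\lambda$; see \cite{Fa,GR,CLMST}. It assigns a value in $[0,\infty]$ to each $\fn$-power torsion $P_\infty$-module. Within this class of modules, it has the following properties.
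\begin{itemize}
\item[(L1)] It is additive on short exact sequences.
\item[(L2)] If $N$ is a $P_e$-module of finite length, then $\lambda(N\otimes_{P_e}P_\infty)=p^{-ed}\ell_{P_e}(N)$.
\item[(L3)] If $M$ is finitely generated, then $\lambda(M)$ is the infimum of $\lambda(L)$ over the finitely presented modules $L$ that surject onto $M$.
\item[(L4)] In general, $\lambda(M)$ is the supremum of $\lambda(M')$ over the finitely generated submodules $M'\subseteq M$.
\end{itemize}

Let $R_{\mathrm{perfd}}$ be the perfectoidization \cite{BS} of $R\otimes_PP_\infty$. It is an algebra over $R\otimes_PP_\infty$. We need the transformation rule for perfectoid Hilbert--Kunz multiplicity \cite{CLMST}, applied to the extension $P\subseteq R$. It states that, for every $\fn$-primary ideal $J\subseteq P$,
\begin{equation}\label{eqperfd}
\lambda(R_{\mathrm{perfd}}/JR_{\mathrm{perfd}})=\delta\,\ell_P(P/J).
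\end{equation}

\begin{proof}[Proof of Theorem \ref{thm3} in mixed characteristic]
Put $l=\ell_P(P/\fn^m)$, and fix $0<\eta<1$. Since $p^m\in\fn^m$, we have
\[
D:=(R\otimes_PP_\infty)/\fn^m=\varinjlim_eD_e,\qquad D_e=(R\otimes_PP_e)/\fn^m.
\]
Consider the $D$-module $M=R_{\mathrm{perfd}}/\fn^mR_{\mathrm{perfd}}$. By \eqref{eqperfd}, $\lambda(M)=\delta l$ and $\lambda(M/\fn M)=\delta$. We pass from $M$ to a module of finite length in three steps.

\smallskip\noindent\emph{Step 1: a finitely generated module.}
By (L4), there is a finitely generated $D$-submodule $M'\subseteq M$ with $\lambda(M/M')\leq\eta$. The ideal $\fn$ has $d$ generators, so $\fn M/\fn M'$ is a quotient of $(M/M')^{\oplus d}$. Hence
\begin{equation}\label{eqstep1}
\lambda(M')\geq\delta l-\eta,\qquad \lambda(M'/\fn M')\leq\lambda(M/\fn M')\leq\delta+d\eta.
\end{equation}

\smallskip\noindent\emph{Step 2: a finitely presented module.}
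Fix generators of $M'$, and impose their relations finitely many at a time. This writes $M'=\varinjlim M_i$, where the $M_i$ are finitely presented $D$-modules and the transition maps are surjective. By (L3), there are a finitely presented $P_\infty$-module $L$ and a surjection $L\to M'/\fn M'$ with $\lambda(L)\leq\lambda(M'/\fn M')+\eta$.

Since $L$ is finitely presented, this map factors through some $M_i/\fn M_i$. As $i$ increases, the cokernels of $L\to M_i/\fn M_i$ form a system of finitely generated modules with surjective transition maps and zero limit. One of them therefore vanishes. Let $M''$ be the corresponding module $M_i$. It surjects onto $M'$, and $L$ surjects onto $M''/\fn M''$. By \eqref{eqstep1},
\begin{equation}\label{eqstep2}
\lambda(M'')\geq\delta l-\eta,\qquad \lambda(M''/\fn M'')\leq\delta+(d+1)\eta.
\end{equation}

\smallskip\noindent\emph{Step 3: descent to a finite level.}
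A presentation matrix of $M''$ has its entries in some $D_e$. Thus $M''=N\otimes_{P_e}P_\infty$ for a finitely generated $D_e$-module $N$, which is nonzero by \eqref{eqstep2}. Regard $N$ as a module over $R/\fn^mR$. Lengths over $P$ and over $P_e$ agree, because these rings have the same residue field. By (L2) and \eqref{eqstep2},
\[
\frac{\ell_P(N)}{\ell_P(N/\fn N)}=\frac{\lambda(M'')}{\lambda(M''/\fn M'')}\geq\frac{\delta l-\eta}{\delta+(d+1)\eta}.
\]
The right-hand side tends to $l$ as $\eta\to0$.
\end{proof}

\subsection{Arbitrary complete domains}

\begin{proof}[Proof of Theorem \ref{thm2}]
Take one variable for each element of $P^+$. Let $\cG$ be the set of all noncommutative polynomials over $P$ that vanish at these elements. We verify the hypothesis of Proposition \ref{proplimit}. Fix $m\geq1$ and finite subsets $\cG_0\subseteq\cG$ and $T\subseteq V$. The elements $z_1,\ldots,z_c\in P^+$ occurring in $\cG_0$ generate a domain $R$ that is finite over $P$.

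It is enough to find a specialization $\theta:B\to V'$ with $T\subseteq B$, a finite extension $P'\subseteq R'$, and elements of $R'$ that satisfy the equations $\theta(g)$, for $g\in\cG_0$, modulo $\fn'^m$. Indeed, let $N$ be the module given by Theorem \ref{thm3} for $R'$. Put $Q=P'/\fn'^m$ and $r=\ell(N/\fn'N)$. A minimal set of generators defines a surjection $Q^r\to N$ whose kernel has length at most $\varepsilon\,\ell(Q)\,r$. For small $\varepsilon$, Lemma \ref{lemmat} then gives an $m$-solution.

\smallskip\noindent\emph{Case 1: the residue field of $V$ has characteristic $p$.}
Take $R'=R\otimes_PP'$. Since $P\to P'$ is an inclusion of domains, $R\otimes_P\Frac P'\neq0$. Hence $P'\to R'$ is injective. The images of the $z_i$ satisfy the equations.

\smallskip\noindent\emph{Case 2: $V$ is a field of characteristic zero.}
Enlarge $\cG_0$ so that it contains a monic equation for each $z_i$. Choose a basis of $\Frac R$ over $\Frac P$. Multiplication by $z_i$ has matrix $Y_i/h$, where $Y_i\in M_\delta(P)$ and $0\neq h\in P$. Increase $m$ so that $h\notin\fn^m$. We have
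\begin{equation}\label{eqartin}
Y_iY_j=Y_jY_i,\qquad h^{\deg g}\,g(Y/h)=0\quad(g\in\cG_0).
\end{equation}

Regard \eqref{eqartin} as a finite system of polynomial equations with integer coefficients. The unknowns are $h$, the entries of the $Y_i$, and the coefficients in $P$ of the polynomials $g$, with the leading coefficients of the monic equations kept equal to $1$. By Artin's theorem \cite{Ar}, the given solution in $V[[x]]$ is congruent modulo $\fn^m$ to a solution $(\tilde h,\tilde Y_i,\tilde g)$ in the henselization of $V[x]_{(x)}$. In particular, $\tilde h\neq0$.

These finitely many power series are functions on an \'etale neighbourhood of the origin. That neighbourhood, with its base point, descends to a finitely generated subring $B\subseteq V$. Hence all coefficients of the series lie in $B$. Enlarge $B$ so that it contains $T$ and the inverse of a nonzero coefficient of $\tilde h$. Choose a homomorphism $\theta:B\to V'$ to the algebraic closure of a finite field, and set
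\[
R'=P'[z_1,\ldots,z_c]\big/\bigl(\theta(\tilde g):g\in\cG_0\bigr).
\]

The monic equations make $R'$ finite over $P'$. Since $\theta(\tilde h)\neq0$, the matrices $\theta(\tilde Y_i)/\theta(\tilde h)$ define a $P'$-algebra homomorphism $R'\to M_\delta(\Frac P')$. Thus $P'\to R'$ is injective. Finally, $\theta(\tilde g)\equiv\theta(g)$ modulo $\fn'^m$, as required.

\smallskip
Proposition \ref{proplimit} now gives a $P$-algebra homomorphism $P^+\to\cA[[x]]$. It is injective on $P$ by Lemma \ref{lemcont}. Since $P^+$ is a domain integral over $P$, it is injective.
\end{proof}

\subsection{Relation with lim Cohen--Macaulay sequences and local Ulrich modules}

A lim Cohen--Macaulay sequence consists of $R$-modules of full dimension. Theorem \ref{thm3} gives only modules killed by $\fn^m$, and it does not assert that they lift beyond that order. The examples of \cite{AC} show that, in mixed characteristic, they cannot always be obtained by truncating a lim Cohen--Macaulay sequence.

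Theorems \ref{thm1} and \ref{thm2} do not have a common strengthening that produces Ulrich modules over arbitrary local domains. The following example uses the argument of Yhee \cite{Yh}, which remains valid with any coefficients.

\begin{example}[No local Ulrich module with any coefficients]
Let $R=k+(s,t)^2\subseteq k[[s,t]]$, with maximal ideal $\mathfrak m$. Put $x=s^2$ and $y=t^2$. Then $(x,y)$ is a reduction of $\mathfrak m$. Let $A$ be any nonzero $k$-algebra, put $\Lambda=A[[x,y]]$, and let $\varphi:R\to\Lambda$ be a $k[[x,y]]$-algebra homomorphism. We show that $\varphi(\mathfrak m)\not\subseteq(x,y)\Lambda$.

The relation $y\cdot s^3=x\cdot st^2$ gives $\varphi(s^3)=x\sigma$ for some $\sigma\in\Lambda$. Similarly, $\varphi(t^3)=y\tau$. Cancelling powers of $x$ and $y$, we obtain
\[
\sigma^2=x,\qquad \tau^2=y,\qquad \sigma\tau=\tau\sigma=\varphi(st).
\]
Thus left multiplication by $\tau$ is injective on $\Lambda$. Left multiplication by $\sigma$ is injective on $\Lambda/\tau^2\Lambda$, and hence on $\Lambda/\tau\Lambda$.

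Suppose that $\sigma\tau=\sigma^2a+\tau^2b$. Then $\tau-\sigma a\in\tau^2\Lambda$. Hence $a=\tau a'$ for some $a'$, and $1-\sigma a'\in\tau\Lambda$. Therefore $\Lambda=(\sigma,\tau)\Lambda=(\sigma,\tau)^3\Lambda\subseteq(x,y)\Lambda$, which contradicts $A\neq0$.
\end{example}

\end{document}
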